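\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Gap}{\operatorname{Gap}}
\newcommand{\Om}{\Omega}
\newcommand{\one}{\mathbf 1}
\newcommand{\cD}{\mathcal D}
\newcommand{\tP}{\widetilde P}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\numberwithin{equation}{section}

\title{A Short Proof of the Optimal-Order Poincar\'e Inequality\\
for Sliding-Window Occupation Counts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

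\begin{abstract}
Sliding a window of length $n$ along a stationary reversible Markov chain
with kernel $P$ induces a reversible kernel $\tP_n$ on occupation counts.
Let $c_m^\star$ be the infimum of $n\Gap(\tP_n)/\Gap(P)$ over $n\ge2$ and
irreducible reversible kernels on $m$ states. Xiang and Zhang showed that
$1/(1080m)\le c_m^\star\le q_{m-2}$, where $q_0=1/4$ and
$q_{r+1}=q_r(1-q_r)$. We give a short, self-contained proof of both
bounds, in the stronger form
\[
 \frac1{34(m-1)}\le c_m^\star\le q_{m-2}=\frac1{m+\log m+O(1)}.
\]
The lower bound follows from $\Gap(\tP_n)\ge1/(34n\kappa)$, where $\kappa$
is Kemeny's constant. Its main step moves an excursion to the front of the
path in reversed order, which turns the deletion of that excursion into a
shift of the window, whether or not the window cuts it. The upper bound
comes from one matrix geometric series for a birth--death chain.
\end{abstract}

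\tableofcontents

\section{Introduction}
\label{sec:introduction}

A Poincar\'e inequality bounds the fluctuations of a function by its
response to a local move. For a function of independent variables, the
Efron--Stein inequality~\cite{EfronStein,Steele} does this with the moves
that resample one variable. If the variables are identically distributed
and the function depends only on how often each value occurs, all these
moves are equivalent to a single one: drop the oldest variable and append
a new one. This paper concerns the same move when the variables form a
Markov chain.

Let $(X_t)_{t\ge0}$ be a stationary chain on a set $\Om$ of $m\ge2$
states, with irreducible reversible kernel $P$ and stationary law $\pi$.
Write $e_x$ for the coordinate vector of the state $x$. For a window
length $n\ge1$, the occupation counts and the projected count kernel are
\[
 K_t=\sum_{j=0}^{n-1}e_{X_{t+j}},
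 \qquad
 \tP_n(k,\ell)=\Pp(K_1=\ell\mid K_0=k).
\]
The kernel acts on the support of the law $\mu_n$ of $K_0$. It is
reversible, since reading $X_0,\ldots,X_n$ backwards swaps $K_0$ and
$K_1$. The process $(K_t)$ itself need not be Markov.

Xiang and Zhang~\cite{XZ} proved that the worst ratio of $\Gap(\tP_n)$ to
$\Gap(P)/n$ has order $1/m$. We reprove their theorem by a much shorter
argument. Apart from basic facts about finite chains and nonnegative
matrices, its only external input is the Efron--Stein inequality.

\subsection{Notation and conventions}

The symbols $\Pp,\E,\Var$ refer to the stationary chain, and
$\Pp_x,\E_x,\Var_x$ to the chain started at $x$. With
$1=\lambda_1>\lambda_2\ge\cdots\ge\lambda_m\ge-1$ the eigenvalues of $P$,
the right spectral gap and Kemeny's constant are
\[
 \gamma=\Gap(P)=1-\lambda_2,
 \qquad
 \kappa=\sum_{j=2}^m\frac1{1-\lambda_j}.
\]
They satisfy
\begin{equation}
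 \frac12\le\frac1\gamma\le\kappa\le\frac{m-1}\gamma.
 \label{eq:kappa-gap}
\end{equation}
For $v\in\Om$, let $K_{t,v}$ be the $v$-coordinate of $K_t$, and put
\[
 T_v=\inf\{t\ge0:X_t=v\},\qquad
 T_v^+=\inf\{t\ge1:X_t=v\},\qquad
 \tau_v=\max_x\E_xT_v\in[1,\infty).
\]
For a real function $F$ of the counts, put
\[
 H_t=F(K_t),\qquad \Delta_t=H_{t+1}-H_t,\qquad
 \cD_r(F)=\tfrac12\E(H_r-H_0)^2.
\]
Then $\Gap(\tP_n)$ is the infimum of $\cD_1(F)/\Var_{\mu_n}(F)$ over $F$
of positive variance. As in~\cite{XZ}, a kernel on one point has gap $1$.

\subsection{Main results}

\begin{definition}[Normalized spectral-gap constant]
For $m\ge2$, let $c_m^\star$ be the infimum of $n\Gap(\tP_n)/\Gap(P)$ over
all $n\ge2$ and all irreducible reversible $P$ on $m$ states. Set
$C_m^{\mathrm{opt}}=1/c_m^\star$.
\end{definition}

The following is the main theorem of~\cite{XZ} (Theorem~1.2 there), with
$34(m-1)$ in place of $1080m$.

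\begin{theorem}[Optimal order in the number of states]
\label{thm:main}
Let $q_0=1/4$ and $q_{r+1}=q_r(1-q_r)$. For all $m\ge2$,
\[
 \frac1{34(m-1)}\le c_m^\star\le q_{m-2}\le\frac1{m+2}.
\]
Furthermore, $q_{m-2}^{-1}=m+\log m+O(1)$. In particular,
$c_m^\star=\Theta(m^{-1})$ and $C_m^{\mathrm{opt}}=\Theta(m)$.
\end{theorem}

We obtain the lower bound from an inequality in which $m$ does not appear.

\begin{theorem}[Poincar\'e inequality with Kemeny's constant]
\label{thm:kemeny}
For every irreducible reversible $P$, every $n\ge1$, and every count
function $F$,
\[
 \Var_{\mu_n}(F)\le34\,n\kappa\,\cD_1(F).
\]
\end{theorem}

No aperiodicity or positivity of the entries of $P$ is assumed.

\subsection{Proof sketch of Theorem~\ref{thm:main}}

Fix a state $v$, called the anchor. Slide the window until it starts at
$v$, and apply the Efron--Stein inequality to the excursions from $v$.
Both steps produce sums of increments $\Delta_t$ stopped at a visit to
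$v$. A Cauchy--Schwarz inequality with geometric weights bounds these
sums and gives
\[
 \frac{\pi_v}{\tau_v}\Var_{\mu_n}(F)
 \le8\,\E\bigl[(\pi_v\tau_v+K_{0,v})\Delta_0^2\bigr].
\]
Now sum over all $v$, using $\sum_vK_{0,v}=n$ and
$\sum_v\pi_v\tau_v\le2\kappa$. This bounds the Poincar\'e constant by
$32\kappa(n+2\kappa)$. A comparison of two adjacent windows bounds it by
$n(n+2\kappa)$. The smaller of the two is at most $34n\kappa$.

For the upper bound, we take a birth--death chain that seldom leaves its
bottom state, and a test function that is exponential in the counts. We
choose the test function so that the matrix geometric series governing
its variance and energy sums to a prescribed vector $\nu$. For a suitable
$\nu$, the limiting Rayleigh quotient telescopes to $q_{m-2}$.

\subsection{Related work and comparison}

The closest work is~\cite{XZ}, which also describes an earlier bound for
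strictly positive kernels with a constant depending on $P$. Several of our
ingredients come from~\cite{XZ}. For the lower bound, these are the
covariance identity for adjacent windows, transport to an anchor,
Efron--Stein with deleted excursions, moving a complete excursion to the
front, and averaging over anchors. For the upper bound, they are nested
rare states, product test functions, and the parameters that produce
$q_r$. We use none of the results of~\cite{XZ} without proof.

The simplification comes from four changes.
\begin{enumerate}
\item We reverse the deleted excursion when moving it. Complete excursions
and the terminal partial excursion then obey the same pathwise bound.
In~\cite[Section~7]{XZ} they are treated separately, using renewal
multiplicities, Carleson--Hardy inequalities with random weights, a Palm
coupling, and a last-visit decomposition.
\item We slide the window to the anchor however far away it is. Windows
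that miss the anchor, the subject of~\cite[Section~4]{XZ}, need no
separate argument.
\item We average over all states with weights $\pi_v/\tau_v$. This removes
the selection of heavy anchors and the interlacing estimate, and it is
how Kemeny's constant enters.
\item We parametrize the test function by $\nu$ and pass to the limit
directly in the Poincar\'e inequality. This replaces the enumeration of
leading words, the multivariate generating functions, the truncation, and
the diagonal selection of~\cite[Section~9]{XZ}.
\end{enumerate}

The remaining tools are classical. Lemma~\ref{lem:hitting} rests on the
random-target identity of Kemeny and Snell~\cite{KemenySnell} in its
spectral form; see Aldous and Fill~\cite[Chapters~2 and~3]{AldousFill}.
The exponential moment bound in Lemma~\ref{lem:stopped} is a discrete
version of Khas'minskii's lemma~\cite{Khasminskii}, and weighted
Cauchy--Schwarz is a standard route to Hardy inequalities. Specifying an
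exponential tilt through a positive vector is familiar from the work of
Donsker and Varadhan~\cite{DV}.

\subsection{Structure of the paper}

Section~\ref{sec:preliminaries} records the standard facts we use.
Sections~\ref{sec:estimates}--\ref{sec:lower} prove
Theorem~\ref{thm:kemeny}. Section~\ref{sec:obstruction} proves the upper
bound and completes the proof of Theorem~\ref{thm:main}.

\section{Reversal, excursions, and the Efron--Stein inequality}
\label{sec:preliminaries}

By detailed balance, $(X_0,\ldots,X_t)$ and $(X_t,\ldots,X_0)$ have the
same law under $\Pp$. With the Markov property, this gives the
\emph{reversal rule}: conditionally on $(X_s)_{s\ge t}$, the sequence
$X_t,X_{t-1},\ldots,X_0$ is a $P$-chain started at $X_t$.

Under $\Pp_v$, write the path as the infinite word
\begin{equation}
 X=v\,W_1\,v\,W_2\,v\cdots,
 \label{eq:excursions}
\end{equation}
where the $W_i$ are finite, possibly empty, words that avoid $v$. They are
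i.i.d.\ by the strong Markov property. Detailed balance gives the same
transition weight to a loop and to its reversal, so the reversed word
$\overleftarrow{W_i}$ has the same law as $W_i$.

The Efron--Stein inequality, in the form due to Steele~\cite{Steele},
states that a bounded function $Y$ of i.i.d.\ variables $W_1,\ldots,W_n$
satisfies $\Var Y\le\sum_i\E\Var(Y\mid W_j,\ j\ne i)$. Since conditional
expectation minimizes mean square error, it follows that
\begin{equation}
 \Var Y\le\sum_{i=1}^n\E(Y-Y_i)^2
 \label{eq:efron-stein}
\end{equation}
whenever each $Y_i$ is a bounded function of $(W_j)_{j\ne i}$.

\section{Short windows, hitting times, and stopped sums}
\label{sec:estimates}

\subsection{A bound for short windows}

\begin{lemma}[Adjacent windows]
\label{lem:short}
For all $n\ge1$ and all $F$,
\[
 \Var_{\mu_n}(F)\le n(n+2\kappa)\,\cD_1(F).
\]
\end{lemma}

\begin{proof}
Assume $\E H_0=0$ and abbreviate $\cD_r=\cD_r(F)$. The function
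$h(x)=\E_xH_0$ has $\pi$-mean zero. Reversing a window preserves its
counts, so $\E[H_0\mid X_{n-1}]=h(X_{n-1})$. Given $X_0,\ldots,X_{n-1}$,
the conditional means of $H_{n-1}$ and $H_n$ are $h(X_{n-1})$ and
$Ph(X_{n-1})$. Hence, with the inner product of $L^2(\pi)$,
\[
 \cD_{n-1}=\Var(H_0)-\ip hh_\pi,
 \qquad
 \cD_n=\Var(H_0)-\ip h{Ph}_\pi.
\]
Subtracting gives $\cD_n-\cD_{n-1}=\ip h{(I-P)h}_\pi\ge\gamma\ip hh_\pi$.
On the other hand,
$\cD_r=\sum_{0\le s,t<r}\frac12\E[\Delta_s\Delta_t]$, and each summand is
at most $\cD_1$ by Cauchy--Schwarz. Counting summands, we get
\[
 \Var(H_0)\le\cD_{n-1}+\frac{\cD_n-\cD_{n-1}}\gamma
 \le\Bigl((n-1)^2+\frac{2n-1}\gamma\Bigr)\cD_1.
\]
The lemma follows because $1/\gamma\le\kappa$.
\end{proof}

\subsection{Hitting times and stopped sums}

\begin{lemma}[Averaged hitting time]
\label{lem:hitting}
One has $\sum_v\pi_v\tau_v\le2\kappa$ and
$\sum_v\pi_v/\tau_v\ge1/(2\kappa)$.
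\end{lemma}

\begin{proof}
Let $G$ be the matrix that vanishes on constants and inverts $I-P$ on
functions of $\pi$-mean zero. Its trace is $\kappa$. The function
$f(x)=\E_xT_v$ satisfies $(I-P)f=1$ off $v$. As $(I-P)f$ has mean zero, it
equals $1-\one_{\{v\}}/\pi_v$. Applying $G$ and using $f(v)=0$, we find
$\pi_v\E_xT_v=G(v,v)-G(x,v)$. The rows of $G$ sum to zero, so
\begin{equation}
 \sum_v\pi_v\E_xT_v=\kappa\qquad\text{for every }x.
 \label{eq:random-target}
\end{equation}
The strong Markov property gives $\E_xT_v\le\E_xT_y+\E_yT_v$. Averaging
over $y$ with weights $\pi_y$ yields
$\tau_v\le\kappa+\sum_y\pi_y\E_yT_v$. Averaging over $v$ and using
\eqref{eq:random-target} again proves the first claim. The second follows
by Jensen's inequality.
\end{proof}

\begin{lemma}[Stopped sums]
\label{lem:stopped}
Let $g$ be a bounded measurable function of the path, and put
$g_t=g(X_t,X_{t+1},\ldots)$. For every $v\in\Om$,
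\begin{align}
 \E\Bigl(\sum_{0\le t<T_v}g_t\Bigr)^2&\le4\tau_v^2\,\E g_0^2,
 \label{eq:entrance-sum}\\
 \pi_v\,\E_v\Bigl(\sum_{0\le t<T_v^+}g_t\Bigr)^2&\le4\tau_v\,\E g_0^2.
 \label{eq:return-sum}
\end{align}
\end{lemma}

\begin{proof}
Define $\theta>1$ by $1-\theta^{-1}=1/(2\tau_v)$. We first show that
\begin{equation}
 \E_x\theta^{T_v}\le2\qquad\text{for every }x.
 \label{eq:exponential}
\end{equation}
Fix $N\ge1$, and let $S=T_v\wedge N$ and $M=\max_x\E_x\theta^S<\infty$.
Summing a geometric series gives
\[
 \theta^S=1+\frac1{2\tau_v}\sum_{t\ge0}\one_{\{S>t\}}\theta^{S-t}.
\]
On $\{S>t\}$, the Markov property bounds
$\E_x[\theta^{S-t}\mid X_0,\ldots,X_t]$ by $M$. Since $\E_xS\le\tau_v$, we
obtain $M\le1+M/2$. Thus $M\le2$, and $N\to\infty$ gives
\eqref{eq:exponential}.

Because $\sum_{t\ge0}\theta^{-t}=2\tau_v$, Cauchy--Schwarz gives, for any
finite time $T$,
\begin{equation}
 \Bigl(\sum_{0\le t<T}g_t\Bigr)^2
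 \le2\tau_v\sum_{t\ge0}\theta^t\one_{\{T>t\}}g_t^2.
 \label{eq:weighted}
\end{equation}
By the reversal rule, the events $\{T_v>t\}$ and $\{X_0=v,\ T_v^+>t\}$ have
conditional probabilities $\Pp_{X_t}(T_v>t)$ and $\Pp_{X_t}(T_v=t)$ given
$(X_s)_{s\ge t}$. By \eqref{eq:weighted} and stationarity, the left sides
of \eqref{eq:entrance-sum} and \eqref{eq:return-sum} are therefore at most
\[
 2\tau_v\,\E\Bigl[g_0^2\sum_{t\ge0}\theta^t\Pp_{X_0}(T_v>t)\Bigr]
 \quad\text{and}\quad
 2\tau_v\,\E\Bigl[g_0^2\sum_{t\ge0}\theta^t\Pp_{X_0}(T_v=t)\Bigr],
\]
respectively. By \eqref{eq:exponential}, the first inner sum is
$(\E_{X_0}\theta^{T_v}-1)/(\theta-1)\le1/(\theta-1)=2\tau_v-1$, and the
second is $\E_{X_0}\theta^{T_v}\le2$.
\end{proof}

\section{The variance of a window started at an anchor}
\label{sec:anchor}

The next proposition is the main step of the lower bound.

\begin{proposition}[Deletion as a window shift]
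\label{prop:anchor}
For every $v\in\Om$ and every $F$,
\[
 \pi_v\Var_v(H_0)\le4\tau_v\,\E\bigl[K_{0,v}\Delta_0^2\bigr].
\]
\end{proposition}

\begin{proof}
Work under $\Pp_v$ with the decomposition \eqref{eq:excursions}. For
$1\le i\le n$, let $X^{(i)}$ be the path $X$ with the block $W_iv$ deleted.
Let $Y_i$ be the value of $F$ on the counts of the first $n$ letters of
$X^{(i)}$. Every block has at least one letter, so $H_0$ and all the $Y_i$
are functions of $W_1,\ldots,W_n$. Moreover, $Y_i$ does not depend on
$W_i$. By \eqref{eq:efron-stein},
\begin{equation}
 \Var_v(H_0)\le\sum_{i=1}^n\E_v(H_0-Y_i)^2.
 \label{eq:deletion}
\end{equation}

Fix $i$, and attach the deleted block, reversed, to the front:
\[
 X'=v\,\overleftarrow{W_i}\,X^{(i)}.
\]
The excursion words of $X'$ are
$\overleftarrow{W_i},W_1,\ldots,W_{i-1},W_{i+1},\ldots$, so $X'$ also has
law $\Pp_v$. Its first return time to $v$ is the length $L$ of the block
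$W_iv$. We mark quantities computed from $X'$ with a prime.

The first $n$ letters of $X$ consist of the first $r$ letters of the block
$W_iv$, for some $0\le r\le L$, together with the first $n-r$ letters of
$X^{(i)}$. In $X'$ these two groups are adjacent. The first occupies
positions $L-r,\ldots,L-1$, in reversed order, and the second occupies
positions $L,\ldots,L+n-r-1$. Consequently,
\[
 H_0=H'_{L-r},\qquad Y_i=H'_L.
\]
If $r\ge1$, the second group includes every letter that precedes the block
in $X$, and hence at least $i$ copies of $v$. Each window of $X'$ that
starts at a time $t\in[L-r,L-1]$ contains this whole group, so
$K'_{t,v}\ge i$. If $r=0$, then $H_0=Y_i$. In both cases,
\[
 |H_0-Y_i|\le\sum_{0\le t<L}|\Delta'_t|\,\one_{\{K'_{t,v}\ge i\}}.
\]
Apply \eqref{eq:return-sum} with $g_0=|\Delta_0|\one_{\{K_{0,v}\ge i\}}$ to
obtain
\[
 \pi_v\E_v(H_0-Y_i)^2
 \le4\tau_v\,\E\bigl[\Delta_0^2\one_{\{K_{0,v}\ge i\}}\bigr].
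\]
Finally, insert this in \eqref{eq:deletion} and use
$\sum_{i=1}^n\one_{\{K_{0,v}\ge i\}}=K_{0,v}$.
\end{proof}

\section{The uniform lower bound}
\label{sec:lower}

\begin{proof}[Proof of Theorem~\ref{thm:kemeny}]
Fix $v\in\Om$. By the strong Markov property, $H_{T_v}$ has the law of
$H_0$ under $\Pp_v$. Also $H_{T_v}-H_0=\sum_{0\le t<T_v}\Delta_t$. Hence
\eqref{eq:entrance-sum} and Proposition~\ref{prop:anchor} give
\[
 \Var_{\mu_n}(F)
 \le2\,\E(H_{T_v}-H_0)^2+2\Var_v(H_0)
 \le\frac{8\tau_v}{\pi_v}\,
    \E\bigl[(\pi_v\tau_v+K_{0,v})\Delta_0^2\bigr].
\]
Multiply by $\pi_v/\tau_v$ and sum over $v$. By Lemma~\ref{lem:hitting} and
the identities $\sum_vK_{0,v}=n$ and $\E\Delta_0^2=2\cD_1(F)$,
\[
 \frac1{2\kappa}\Var_{\mu_n}(F)\le16(n+2\kappa)\,\cD_1(F).
\]
Together with Lemma~\ref{lem:short}, this yields
\[
 \Var_{\mu_n}(F)
 \le\min\{32\kappa,n\}\,(n+2\kappa)\,\cD_1(F)
 \le(32\kappa n+2\kappa n)\,\cD_1(F).\qedhere
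\]
\end{proof}

\section{A birth--death obstruction}
\label{sec:obstruction}

By the definition of $c_m^\star$, every irreducible reversible $P$ on $m$
states, every $n\ge2$, and every $F$ satisfy
\begin{equation}
 c_m^\star\Gap(P)\Var_{\mu_n}(F)\le n\,\cD_1(F).
 \label{eq:test}
\end{equation}
We prove $c_m^\star\le q_{m-2}$ by taking limits in this inequality.

\subsection{The chain and its Rayleigh quotient}

Let $d=m-1$ and $a,\eps,\eta\in(0,1/2)$. On $\{0,1,\ldots,d\}$, set
\[
 P(0,1)=\eta,\qquad
 P(i,i+1)=\eps\quad(1\le i<d),\qquad
 P(i,i-1)=a\quad(1\le i\le d),
\]
and put the remaining mass of each row on the diagonal. This birth--death
kernel is irreducible and reversible, with
$\pi_i=\pi_0\eta\eps^{i-1}a^{-i}$ for $i\ge1$. Its restriction $Q$ to
$\{1,\ldots,d\}$ is irreducible and does not depend on $\eta$. We write
$\rho(\cdot)$ for the spectral radius.

\begin{lemma}[Exponential tests]
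\label{lem:test}
Let $\nu=(\nu_1,\ldots,\nu_d)$ be a positive row vector with $\nu_1=1$, and
define $u_i>0$ by
\begin{equation}
 \nu_iu_i^2=(\nu Q)_i+\eps\one_{\{i=1\}}.
 \label{eq:tilt}
\end{equation}
Then
\begin{equation}
 c_m^\star\,(1-\rho(Q))\,a
 \le\eps u_1^{-2}+\sum_{i=1}^d\nu_i(1-u_i)^2.
 \label{eq:rayleigh}
\end{equation}
\end{lemma}

\begin{proof}
For a word $w=x_1\cdots x_\ell$ in the letters $1,\ldots,d$, put
\[
 Q(w)=\prod_{j<\ell}Q(x_j,x_{j+1}),
 \qquad
 f(w)=\prod_{j\le\ell}u_{x_j}^{-1}.
\]
Let $\omega_\ell(i)$ be the sum of $Q(w)f(w)^2$ over the words of length
$\ell$ that begin with $1$ and end with $i$. In terms of row vectors,
$\omega_\ell=e_1Z(QZ)^{\ell-1}$, where $Z=\operatorname{diag}(u_i^{-2})$.
Equation~\eqref{eq:tilt} says that $\nu(I-QZ)=\eps e_1Z$. Multiplying this
by the positive right Perron vector of $QZ$ shows that $\rho(QZ)<1$.
Therefore
\begin{equation}
 (QZ)^n\to0,
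 \qquad
 \sum_{\ell\ge1}\omega_\ell=e_1Z(I-QZ)^{-1}=\frac\nu\eps.
 \label{eq:series}
\end{equation}

Take $F(k)=\prod_{i=1}^du_i^{-k_i}$, except that $F=0$ on the window
consisting only of zeros. We fix $n\ge3$ and estimate the three factors in
\eqref{eq:test} as $\eta\downarrow0$.

\smallskip\noindent\emph{The gap.}
The matrix $P$ tends to a block triangular matrix with diagonal blocks
$(1)$ and $Q$. By continuity of eigenvalues, $\Gap(P)\to1-\rho(Q)$.

\smallskip\noindent\emph{The variance.}
The window contains a nonzero letter with probability $O(\eta)$, so
$(\E H_0)^2=O(\eta^2)$. In $\E H_0^2$, keep only the windows
$0\cdots0\,w\,0\cdots0$ with at least one zero on each side, where $w$ has
no zero and begins and ends with $1$. A word $w$ of length $\ell$ has
$n-\ell-1$ such placements. Each has probability
$\pi_0(1-\eta)^{n-\ell-2}\eta\,Q(w)\,a$. Since $\pi_0\to1$,
\begin{equation}
 \liminf_{\eta\downarrow0}\frac{\Var_{\mu_n}(F)}{n\eta}
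 \ge a\sum_{\ell=1}^{n-2}\Bigl(1-\frac{\ell+1}n\Bigr)\omega_\ell(1).
 \label{eq:variance}
\end{equation}

\smallskip\noindent\emph{The energy.}
Consider the word $X_0\cdots X_n$. Each maximal run of nonzero letters
costs a factor $O(\eta)$, through either the initial law or a step from $0$
to $1$. Words with two or more runs thus contribute $O(\eta^2)$ to
$\cD_1(F)$. Words with $X_0=X_n=0$ have $\Delta_0=0$. Two types remain.
\begin{itemize}
\item The word is $0\cdots0\,w$ or its reversal, where $w$ has no zero, has
length $\ell\in[1,n]$, begins with $1$, and ends with some $i$. The two
orientations contribute equally, which cancels the factor $\frac12$ in
$\cD_1(F)$. Each has probability at most $\eta Q(w)$. Here
$\Delta_0^2=(1-u_i)^2f(w)^2$ if $\ell\ge2$, and $\Delta_0^2=u_1^{-2}$ if
$\ell=1$.
\item The whole word $w=X_0\cdots X_n$ has no zero. It has probability
$\pi_{X_0}Q(w)$, and $\Delta_0^2=(u_{X_0}-u_{X_n})^2f(w)^2$. These words
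contribute at most $C\eta\|(QZ)^n\|$ in total, with $C$ independent of $n$
and $\eta$.
\end{itemize}
Using \eqref{eq:series} for the first type, we obtain
\begin{equation}
 \limsup_{\eta\downarrow0}\frac{\cD_1(F)}\eta
 \le u_1^{-2}+\frac1\eps\sum_{i=1}^d\nu_i(1-u_i)^2+C\|(QZ)^n\|.
 \label{eq:energy}
\end{equation}

Divide \eqref{eq:test} by $n\eta$, let $\eta\downarrow0$, and then let
$n\to\infty$. By \eqref{eq:series} and monotone convergence, the right side
of \eqref{eq:variance} tends to $a/\eps$, and the last term of
\eqref{eq:energy} tends to zero. Multiplying by $\eps$ gives
\eqref{eq:rayleigh}.
\end{proof}

\subsection{The scalar recursion and completion of the proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Lower bound.} Theorem~\ref{thm:kemeny} and \eqref{eq:kappa-gap} give,
for all $n\ge1$,
\[
 \Gap(\tP_n)\ge\frac1{34n\kappa}\ge\frac1{34(m-1)}\,\frac{\Gap(P)}n.
\]
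This also holds when $\mu_n$ is a point mass, because $\kappa\ge1/2$.

\smallskip\noindent\emph{Upper bound.}
Set $y_i=q_{d-1-i}$ for $0\le i<d$ and $y_d=1/2$. Then
$y_{i-1}=y_i(1-y_i)$ for $1\le i\le d$. Define
\[
 \nu_1=1,\qquad\nu_{i+1}=(1-2y_i)\nu_i\quad(1\le i\le d).
\]
Since $0<q_r\le1/4$, the numbers $\nu_1,\ldots,\nu_d$ are positive, while
$\nu_{d+1}=0$. Apply Lemma~\ref{lem:test} and let $\eps\downarrow0$. The
matrix $Q$ tends to a triangular matrix with diagonal entries $1-a$, so
$1-\rho(Q)\to a$. Also
\[
 u_i^2\longrightarrow\frac{(1-a)\nu_i+a\nu_{i+1}}{\nu_i}=1-2ay_i>0.
\]
Hence, for every $a\in(0,1/2)$,
\[
 c_m^\star\le\sum_{i=1}^d\nu_i\Bigl(\frac{1-\sqrt{1-2ay_i}}a\Bigr)^2.
\]
Let $a\downarrow0$. As $y_i^2=y_{i-1}-(1-2y_i)y_i$, the limit telescopes:
\[
 c_m^\star\le\sum_{i=1}^d\nu_iy_i^2
 =\sum_{i=1}^d(\nu_iy_{i-1}-\nu_{i+1}y_i)=y_0=q_{m-2}.
\]

\smallskip\noindent\emph{Asymptotics.}
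This elementary step is the same as in~\cite{XZ}. The reciprocals
$b_r=1/q_r$ satisfy $b_0=4$ and $b_{r+1}=b_r+1+1/(b_r-1)$, so
\[
 b_r=r+4+\sum_{k=0}^{r-1}\frac1{b_k-1}.
\]
Thus $b_r\ge r+4$, which gives $q_{m-2}\le1/(m+2)$. Inserting this bound in
the sum shows that $b_r=r+4+O(\log(r+2))$. Consequently,
\[
 \frac1{b_k-1}=\frac1{k+3}+O\Bigl(\frac{\log(k+2)}{(k+3)^2}\Bigr).
\]
The errors are summable, so $b_r=r+\log r+O(1)$. Taking $r=m-2$ finishes
the proof.
\end{proof}

\section{Conclusion}
\label{sec:conclusion}

We have recovered the theorem of Xiang and Zhang that
$C_m^{\mathrm{opt}}=\Theta(m)$, with the bounds
$m+\log m+O(1)\le C_m^{\mathrm{opt}}\le34(m-1)$. The number of states
enters our spectral-gap lower bound only through
$\kappa\le(m-1)/\gamma$, so Theorem~\ref{thm:kemeny} gives more when
$\kappa$ is smaller than this. For simple random walk on a cycle, for
example, $\kappa$ and $1/\gamma$ both have order $m^2$. In that case
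$\Gap(\tP_n)\ge c\,\Gap(P)/n$ with an absolute constant $c>0$.

For two states $\kappa=1/\gamma$, so the bound $c_2^\star\le1/4$ shows that
the best constant in Theorem~\ref{thm:kemeny} lies between $4$ and $34$.
The equality $c_2^\star=1/4$ is a separate theorem of~\cite{XZ}, which we
neither use nor reprove. Our argument does not settle their question of
whether $c_m^\star=q_{m-2}$ for $m\ge3$.

\end{document}
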